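\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Higher Lorentzian Polynomials: A Short Proof]{Higher Lorentzian Polynomials, Toeplitz Matrices, and the Hodge-Riemann Relations in Codimension Two: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macias Marques, McDaniel, Seceleanu and Watanabe characterized the $i$-Lorentzian binary forms in two ways: by the total nonnegativity of a Toeplitz matrix, and by the mixed Hodge-Riemann relations up to degree $i$ in the associated Artinian Gorenstein algebra. The existing proof uses lattice paths and, in a corrigendum, Schur polynomials and the Littlewood-Richardson rule. We prove the theorem and its strict version using only elementary properties of determinants. The main point is that multiplication by a linear form can be carried out on either the rows or the columns of the Toeplitz matrix. Using both, one obtains every mixed Hessian from that single matrix by adding positive multiples of adjacent rows or columns. Whitney's density theorem for Toeplitz matrices and the Toeplitz statement of the corrigendum follow as corollaries.
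\end{abstract}

\maketitle

\section{Introduction}

The Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} tie log concavity to the Hodge-Riemann relations in degree one. For forms in two variables, Macias Marques, McDaniel, Seceleanu and Watanabe \cite{MMSW} extended this picture to all degrees, with total nonnegativity taking the place of log concavity; the published version of their work is \cite{MMS}. Our purpose is to give a short and self-contained proof of their main results.

Fix integers $0\leq i\leq d/2$. Write a real binary form of degree $d$ as $F=\sum_{k=0}^d\binom{d}{k}c_kX^kY^{d-k}$, and set
\[
\phi^i_d(F)=\left(c_{i+q-p}\right)_{\substack{0\leq p\leq i\\ 0\leq q\leq d-i}}
=\begin{pmatrix} c_i&\cdots&c_d\\ \vdots&\ddots&\vdots\\ c_0&\cdots&c_{d-i}\end{pmatrix}.
\]
One calls $F$ \emph{strictly $i$-Lorentzian} if the consecutive minors of this matrix are positive, and \emph{$i$-Lorentzian} if it is a limit of such forms. A matrix is \emph{totally positive} (\emph{totally nonnegative}) when all of its minors are positive (nonnegative). Let $A_F=\R[x,y]/\Ann(F)$ be the oriented Artinian Gorenstein (AG) algebra with Macaulay dual generator $F$, and let $s(F)$ be the least degree of a nonzero form in $\Ann(F)$. The mixed Hodge-Riemann relations up to degree $i$, abbreviated mixed HRR$_i$, are recalled in Definition \ref{def:HRR}. We consider them on the cones
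\[
U=\{ax+by \mid a,b>0\},\qquad \overline{U}=\{ax+by \mid a,b\geq 0,\ (a,b)\neq(0,0)\}.
\]

\begin{introthm}[\cite{MMSW,MMS}]\label{thm:strict}
For a binary form $F$ of degree $d$, these conditions are equivalent:
\begin{enumerate}
\item $F$ is strictly $i$-Lorentzian;
\item $\phi^i_d(F)$ is totally positive;
\item $i<s(F)$, and $A_F$ satisfies mixed HRR$_i$ on $\overline{U}$.
\end{enumerate}
\end{introthm}

\begin{introthm}[\cite{MMSW,MMS,Corr}]\label{thm:main}
For a binary form $F$ of degree $d$, these conditions are equivalent:
\begin{enumerate}
\item $F$ is $i$-Lorentzian;
\item $\phi^i_d(F)$ is totally nonnegative;
\item $A_F$ satisfies mixed HRR$_i$ on $U$.
\end{enumerate}
\end{introthm}

The inequality $i<s(F)$ in Theorem \ref{thm:strict} is absent from the introduction of \cite{MMSW} but is part of the statement proved in Section 4 there. It cannot be dropped, as $F=(X+Y)^2$ with $i=1$ shows. Theorem \ref{thm:main} has two consequences that concern matrices alone.

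\begin{introcor}[\cite{MMSW,MMS,Corr}]\label{cor:dense}
A Toeplitz matrix is totally nonnegative if and only if it is a limit of totally positive Toeplitz matrices.
\end{introcor}

\begin{introcor}[\cite{Corr}]\label{cor:strong}
If $\phi^i_d(F)$ is totally nonnegative, then so is $\phi^j_d(F)$ for $0\leq j\leq i$.
\end{introcor}

In \cite{MMSW}, Theorem \ref{thm:strict} is proved by an induction on $d$ that passes through the algebras of the partial derivatives of $F$, a mixed strong Lefschetz property and a connectedness argument. For Theorem \ref{thm:main}, the Lindstr\"om-Gessel-Viennot lemma is used to expand the $j^{th}$ mixed Hessian determinant in the maximal minors of $\phi^j_d(F)$. The hypothesis, however, concerns $\phi^i_d(F)$, so that argument needs Corollary \ref{cor:strong} in advance. This gap was found by Macias Marques, McDaniel and Seceleanu, who closed it in \cite{Corr} by means of skew Schur polynomials, the Jacobi-Trudi identity, an analysis of Littlewood-Richardson tableaux, and a specialization of the mixed Hessian determinant. We know of no other complete proof. The related work of McDaniel \cite{McD} on Cattani's theorem takes Theorems \ref{thm:strict} and \ref{thm:main} as input.

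The idea of our proof is never to leave the matrix $\phi^i_d(F)$. The $j^{th}$ mixed Hessian involves $d-2j$ linear forms. We let $i-j$ of them act on the rows of $\phi^i_d(F)$ and the other $d-i-j$ on its columns. Each one merely combines adjacent rows or columns, and multilinearity of the determinant shows that this preserves the positivity we need. This step (Proposition \ref{prop:forward}) replaces the lattice paths, the induction on $d$, and all of the symmetric function theory. Corollary \ref{cor:strong} then comes at the end, as a one-line consequence.

The remaining ingredients are not new, although we prove all of them. The determinant criterion of Lemma \ref{lem:criterion} is from \cite[Section 3.2]{MMSW}. The change of coordinates and the corner perturbation in Section \ref{sec:nonstrict} are from \cite[Section 4.2]{MMSW}, and they parallel the usual proof of Whitney's density theorem \cite{Wh}, \cite[Theorem 2.7]{Ando}. Formula \eqref{eq:expand} is the familiar Cauchy-Binet expansion for a bidiagonal factor.

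Section \ref{sec:pre} fixes notation, and Section \ref{sec:hess} translates the Hodge-Riemann relations into determinants. The theorems and corollaries are proved in Section \ref{sec:lor}. Section \ref{sec:end} compares the two expansions in a small case, and Appendix \ref{sec:app} recalls the proof of Fekete's criterion.

\section{Preliminaries}\label{sec:pre}

\subsection{Oriented AG Algebras and Hodge-Riemann Relations}
Let $R=\R[x,y]$ act on $Q=\R[X,Y]$ by $x\circ F=\partial F/\partial X$ and $y\circ F=\partial F/\partial Y$. For $F\in Q_d$ put $A=A_F=R/\Ann(F)$ and $h_j=\dim A_j$. We orient $A$ by $\int f=\frac{1}{d!}\,f\circ F$ for $f\in R_d$. The positive factor affects no signs, and it gives
\[
\int x^ky^{d-k}=c_k .
\]
For $0\leq j\leq d$, a form $f\in R_j$ lies in $\Ann(F)$ exactly when $\int f\beta=0$ for all $\beta\in R_{d-j}$. Hence the pairing $A_j\times A_{d-j}\to\R$ is perfect, and $h_j=h_{d-j}$. We allow $F=0$, in which case $A=0$ and $s(F)=0$.

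For a nonempty set $V\subset R_1\setminus\{0\}$, let $V^{(n)}\subset R_n$ be the set of products of $n$ elements of $V$, repetitions allowed. Thus $V^{(0)}=\{1\}$.

\begin{definition}\label{def:HRR}
Given $\ell\in V$ and $g\in V^{(d-2j)}$, call $\alpha\in A_j$ \emph{primitive} if $\ell g\alpha=0$ in $A$. The \emph{relations in degree $j$} hold on $V$ if, for all such $\ell$ and $g$,
\[
(-1)^j\int g\alpha^2>0\quad\text{for every nonzero primitive }\alpha\in A_j .
\]
The algebra $A$ satisfies \emph{mixed HRR$_i$ on $V$} if they hold in every degree $0\leq j\leq i$.
\end{definition}

The Hilbert function of $A$ is classical; see \cite[Theorem 1.44]{IK}.

\begin{lemma}\label{lem:hilbert}
With $s=s(F)$, we have $h_j=\min\{j+1,s\}$ for $0\leq j\leq d/2$.
\end{lemma}

\begin{proof}
Assume $F\neq0$, the other case being trivial. Clearly $h_j=j+1$ for $j<s$, and $h_s\leq s$. For $j\geq s$ the space $K=\Ann(F)_j$ is nonzero, and comparing degrees in $x$ shows that $xK\not\subset yK$. So $\dim\Ann(F)_{j+1}>\dim K$, that is, $h_{j+1}\leq h_j$. For $s\leq j\leq d/2$ we conclude that $s=h_{s-1}\geq h_j\geq h_{d-s+1}=h_{s-1}$.
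\end{proof}

\subsection{Minors}
A \emph{$k$-minor} of a matrix $M$ is the determinant $\Delta_{I,J}(M)$ of the submatrix on a set $I$ of $k$ rows and a set $J$ of $k$ columns, taken in increasing order. It is \emph{consecutive} if $I$ and $J$ are intervals. We use one classical result on total positivity, which is proved in Appendix \ref{sec:app}.

\begin{fact}[Fekete]\label{fact:Fekete}
If the consecutive $k$-minors of a real matrix are positive for all $k\leq r$, then all of its $k$-minors are positive for all $k\leq r$.
\end{fact}

\section{Mixed Hessians and the Hodge-Riemann Relations}\label{sec:hess}

For $m,n\geq0$ and $g\in R_{d-m-n}$, define the $(m+1)\times(n+1)$ matrix
\[
T_{m,n}(g)=\left(\int g\cdot x^{m-p}y^p\cdot x^qy^{n-q}\right)_{\substack{0\leq p\leq m\\ 0\leq q\leq n}} .
\]
At one extreme, $T_{i,d-i}(1)=\phi^i_d(F)$. This is a matrix of the pairing $R_i\times R_{d-i}\to\R$, so by Lemma \ref{lem:hilbert} its rank is
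\begin{equation}\label{eq:rank}
r:=\rk\phi^i_d(F)=h_i=\min\{i+1,s(F)\}.
\end{equation}
At the other extreme are the square matrices $T_{j,j}(g)$. For $j<s(F)$ and $g$ a product of linear forms, these are the values of the permuted mixed Hessians of \cite{MMSW}, up to a positive factor. Put
\[
D_j(g)=\det T_{j,j}(g),\qquad g\in R_{d-2j}.
\]
Reversing the rows of $T_{j,j}(g)$ gives a Gram matrix of the symmetric form $B_g(\alpha,\beta)=\int g\alpha\beta$ on $R_j$. Therefore, for any basis $e_0,\ldots,e_j$ of $R_j$,
\begin{equation}\label{eq:gram}
D_j(g)\ \text{ and }\ (-1)^{j(j+1)/2}\det\bigl(B_g(e_p,e_q)\bigr)_{0\leq p,q\leq j}\ \text{ differ by a positive factor.}
\end{equation}

\begin{lemma}\label{lem:criterion}
The algebra $A_F$ satisfies mixed HRR$_i$ on $V$ if and only if $D_j(g)>0$ for all $0\leq j<r$ and all $g\in V^{(d-2j)}$.
\end{lemma}

\begin{proof}
Let $(\mathrm{P}_j)$ be the assertion that $D_j>0$ on $V^{(d-2j)}$. We may assume $F\neq 0$. The relations in degree $0$ say that $\int g>0$ on $V^{(d)}$, which is $(\mathrm{P}_0)$.

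Let $0<j<r$, so that $A_j=R_j$, and assume $(\mathrm{P}_{j-1})$. Fix $\ell\in V$ and $g\in V^{(d-2j)}$. Since the pairing is perfect, the primitive elements form the $B_g$-orthogonal complement of the hyperplane $\ell R_{j-1}\subset R_j$. On this hyperplane $B_g$ is nondegenerate, because $B_g(\ell\beta,\ell\gamma)=B_{\ell^2g}(\beta,\gamma)$ and $D_{j-1}(\ell^2g)>0$. So the primitive elements form a line $\R\alpha$, and $R_j=\ell R_{j-1}\oplus\R\alpha$ orthogonally. By \eqref{eq:gram}, $D_j(g)$ is a positive multiple of
\[
D_{j-1}(\ell^2g)\cdot(-1)^j\int g\alpha^2 .
\]
Thus, given $(\mathrm{P}_{j-1})$, the relations in degree $j$ are equivalent to $(\mathrm{P}_j)$. By induction, the relations hold in all degrees $j<r$ if and only if $(\mathrm{P}_0),\ldots,(\mathrm{P}_{r-1})$ hold.

It remains to see that $(\mathrm{P}_{r-1})$ makes the relations in degrees $r\leq j\leq i$ vacuous. For such $j$ we have $h_j=h_{r-1}=r$ by Lemma \ref{lem:hilbert}. Put $n=j-r+1\geq1$. By $(\mathrm{P}_{r-1})$, multiplication by $\ell^{2n}g$ is injective on $A_{r-1}$. In particular $\ell^n\colon A_{r-1}\to A_j$ is injective, hence bijective. If $\alpha=\ell^n\beta$ is primitive, then $\ell^{n+1}g\beta=0$, so $\ell^{2n}g\beta=0$ and $\beta=0$.
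\end{proof}

\section{Higher Lorentzian Polynomials}\label{sec:lor}

The consecutive $(j+1)$-minors of $\phi^i_d(F)$, for $0\leq j\leq i$, are the determinants
\begin{equation}\label{eq:consec}
\det\left(c_{m+j+q-p}\right)_{0\leq p,q\leq j},\qquad 0\leq m\leq d-2j .
\end{equation}
So $F$ is strictly $i$-Lorentzian when all of these are positive, as in \cite[Section 4.1]{MMSW}.

\subsection{Combining Adjacent Rows and Columns}
Let $\ell=ax+by$. The definition of $T_{m,n}$ gives
\begin{equation}\label{eq:step}
\begin{aligned}
\text{row $p$ of }T_{m-1,n}(\ell g)&=a\cdot(\text{row }p)+b\cdot(\text{row }p+1)\ \text{ of }T_{m,n}(g),\\
\text{column $q$ of }T_{m,n-1}(\ell g)&=b\cdot(\text{column }q)+a\cdot(\text{column }q+1)\ \text{ of }T_{m,n}(g).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:step}
Let $M$ have rows $M_0,\ldots,M_m$, and let $M'$ have rows $aM_p+bM_{p+1}$ for $0\leq p<m$. Fix $1\leq k\leq m$.
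\begin{enumerate}
\item Suppose $a,b\geq0$ are not both zero. If the $k$-minors of $M$ are positive, then so are those of $M'$.
\item Suppose $a,b>0$. If the $k$-minors of $M$ are nonnegative and not all zero, then so are those of $M'$.
\end{enumerate}
The same statements hold for columns.
\end{lemma}

\begin{proof}
For $I=(p_1<\cdots<p_k)$, multilinearity in the rows gives
\begin{equation}\label{eq:expand}
\Delta_{I,J}(M')=\sum_{\delta\in\{0,1\}^k}a^{k-|\delta|}\,b^{|\delta|}\,\Delta_{I+\delta,J}(M),
\end{equation}
where $|\delta|=\delta_1+\cdots+\delta_k$. The sequence $I+\delta$ is weakly increasing, so each determinant on the right either has a repeated row or is a $k$-minor of $M$. All terms are therefore nonnegative. In case (1), the term with $\delta=(0,\ldots,0)$ or the term with $\delta=(1,\ldots,1)$ is positive. In case (2), choose $K$ and $J$ with $\Delta_{K,J}(M)>0$. Since $k\leq m$, some $w\in\{0,\ldots,m\}$ is not in $K$. Subtracting $1$ from the elements of $K$ larger than $w$ gives a $k$-subset $I\subset\{0,\ldots,m-1\}$ with $K=I+\delta$ for some $\delta$, and so $\Delta_{I,J}(M')>0$. For columns, transpose.
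\end{proof}

\begin{proposition}\label{prop:forward}
If $\phi^i_d(F)$ is totally nonnegative, then $A_F$ satisfies mixed HRR$_i$ on $U$. If it is totally positive, then $A_F$ satisfies mixed HRR$_i$ on $\overline{U}$.
\end{proposition}

\begin{proof}
Let $0\leq j<r$ and $g=\ell_1\cdots\ell_{d-2j}$. Apply \eqref{eq:step} with the first $i-j$ factors on rows, and then with the remaining $d-i-j$ factors on columns:
\[
\phi^i_d(F)=T_{i,d-i}(1)\ \longrightarrow\ T_{j,d-i}(\ell_1\cdots\ell_{i-j})\ \longrightarrow\ T_{j,j}(g).
\]
Suppose that $\phi^i_d(F)$ is totally nonnegative and that all the factors lie in $U$. The $(j+1)$-minors of $\phi^i_d(F)$ are nonnegative, and they are not all zero because its rank is $r\geq j+1$. By Lemma \ref{lem:step}(2), this remains true after every step. The last matrix has only one $(j+1)$-minor, namely $D_j(g)$, so $D_j(g)>0$. If $\phi^i_d(F)$ is totally positive and the factors lie in $\overline{U}$, Lemma \ref{lem:step}(1) gives the same conclusion. Now apply Lemma \ref{lem:criterion}.
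\end{proof}

In the other direction we have the following.

\begin{proposition}\label{prop:back}
Suppose that $A_F$ satisfies mixed HRR$_i$ on $V$, and let $u,v\in V$ be linearly independent. Put
\[
G=\sum_{k=0}^d\binom{d}{k}\left(\int u^kv^{d-k}\right)X^kY^{d-k},
\]
where $\int$ is the orientation of $A_F$. Then $\phi^i_d(G)$ has rank $r$, and its $k$-minors are positive for all $k\leq r$.
\end{proposition}

\begin{proof}
The matrices $\phi^i_d(G)$ and $\phi^i_d(F)$ represent the same pairing $R_i\times R_{d-i}\to\R$, one in monomials in $u,v$ and the other in monomials in $x,y$. So they have the same rank. Let $j<r$. By \eqref{eq:consec}, a consecutive $(j+1)$-minor of $\phi^i_d(G)$ has the form $\det\bigl(B_g(e_{j-p},e_q)\bigr)$, where $g=u^mv^{d-2j-m}\in V^{(d-2j)}$ and $e_q=u^qv^{j-q}$. By \eqref{eq:gram} this is a positive multiple of $D_j(g)$, which is positive by Lemma \ref{lem:criterion}. Fact \ref{fact:Fekete} completes the proof.
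\end{proof}

\subsection{Strictly \texorpdfstring{$i$}{i}-Lorentzian Polynomials}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
The equivalence of (1) and (2) is Fact \ref{fact:Fekete}. By \eqref{eq:rank}, the inequality $i<s(F)$ means that $r=i+1$. So (2) implies (3) by Proposition \ref{prop:forward}, and (3) implies (2) by Proposition \ref{prop:back} with $u=x$ and $v=y$.
\end{proof}

\subsection{\texorpdfstring{$i$}{i}-Lorentzian Polynomials}\label{sec:nonstrict}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Rightarrow$ (2). By Theorem \ref{thm:strict}, $\phi^i_d(F)$ is a limit of totally positive matrices.

(2) $\Rightarrow$ (3). This is Proposition \ref{prop:forward}.

(3) $\Rightarrow$ (1). We argue by descending induction on $r=\rk\phi^i_d(F)\leq i+1$. For $0<t<1$, let $G_t$ be the form that Proposition \ref{prop:back} attaches to $u=x+ty$ and $v=tx+y$. Then $G_t\to F$ as $t\to0$. The set of $i$-Lorentzian forms is closed, so it suffices to show that each $G_t$ belongs to it. The matrix $M=\phi^i_d(G_t)$ has rank $r$, and its minors of size at most $r$ are positive. If $r=i+1$, then $G_t$ is strictly $i$-Lorentzian and we are done.

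If $r\leq i$, put $H_\varepsilon=G_t+(-1)^r\varepsilon X^d$ with $\varepsilon>0$. The matrix $\phi^i_d(H_\varepsilon)$ is obtained from $M$ by adding $(-1)^r\varepsilon$ to the upper right entry. A $k$-minor that avoids this entry is unchanged. A $k$-minor that contains it changes by $(-1)^{r+k-1}\varepsilon$ times a $(k-1)$-minor of $M$, where the $0$-minor is $1$. So, for all small $\varepsilon$, the $k$-minors of $\phi^i_d(H_\varepsilon)$ are as follows.
\begin{itemize}
\item For $k\leq r$ they are positive, by continuity.
\item For $k=r+1$, those that avoid the corner are zero. Those that contain it equal $\varepsilon$ times an $r$-minor of $M$, and are positive. The latter exist because $r\leq i\leq d-i$.
\item For $k\geq r+2$ they are zero.
\end{itemize}
Thus $\phi^i_d(H_\varepsilon)$ is totally nonnegative of rank $r+1$. By Proposition \ref{prop:forward}, $H_\varepsilon$ satisfies (3), and by the induction hypothesis it is $i$-Lorentzian. Letting $\varepsilon\to0$ shows that $G_t$ is $i$-Lorentzian.
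\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:dense} and \ref{cor:strong}]
After transposing, an $m\times n$ Toeplitz matrix has $m\leq n$. With $i=m-1$ and $d=m+n-2$, the map $\phi^i_d$ is a linear isomorphism from $Q_d$ onto the space of these matrices. Corollary \ref{cor:dense} therefore restates the equivalence of (1) and (2) in Theorems \ref{thm:strict} and \ref{thm:main}. Corollary \ref{cor:strong} follows from Theorem \ref{thm:main}, since mixed HRR$_i$ includes mixed HRR$_j$ for $j\leq i$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

A small case shows why it matters that the linear forms act on both sides.

\begin{example}
Take $d=4$, $i=2$ and $j=1$, so that
\[
\phi^1_4(F)=\begin{pmatrix}c_1&c_2&c_3&c_4\\ c_0&c_1&c_2&c_3\end{pmatrix},\qquad
\phi^2_4(F)=\begin{pmatrix}c_2&c_3&c_4\\ c_1&c_2&c_3\\ c_0&c_1&c_2\end{pmatrix},
\]
and let $\ell_k=a_kx+b_ky$ for $k=1,2$. If both forms act on the columns of $\phi^1_4(F)$, as in \cite{MMSW}, then the expansion of $D_1(\ell_1\ell_2)$ involves $c_1c_3-c_0c_4$. This is not a minor of $\phi^2_4(F)$, but the difference of its minors $c_2^2-c_0c_4$ and $c_2^2-c_1c_3$, so its sign is not evident from the hypothesis. If instead $\ell_1$ acts on the rows of $\phi^2_4(F)$ and $\ell_2$ on its columns, then \eqref{eq:expand} gives
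\[
D_1(\ell_1\ell_2)=\begin{pmatrix}a_1^2&a_1b_1&b_1^2\end{pmatrix}\,C\,\begin{pmatrix}b_2^2\\ a_2b_2\\ a_2^2\end{pmatrix},
\]
where $C$ is the matrix of $2$-minors of $\phi^2_4(F)$, indexed by $\{0,1\},\{0,2\},\{1,2\}$. For $\ell_1,\ell_2\in U$, each of the nine minors appears with a positive coefficient.
\end{example}

The restriction to two variables is used in an essential way. The monomials of each degree are linearly ordered, and multiplication by a linear form involves only neighbors in that order. The problem, posed in \cite{MMSW}, of describing $i$-Lorentzian polynomials in more variables is not addressed by our argument.

\appendix
\section{A Brief Review of Fekete's Criterion}\label{sec:app}

For completeness we include the standard proof of Fact \ref{fact:Fekete}; see \cite[Section 2]{Ando} or \cite[Section 3.1]{FJ}.

\begin{proof}[Proof of Fact \ref{fact:Fekete}]
We show that $\Delta_{I,J}>0$ by induction on $k=|I|=|J|\leq r$ and, for fixed $k$, on $(\max I-\min I)+(\max J-\min J)$. Consecutive minors are positive by hypothesis. So, transposing if necessary, we may assume that $J$ is not an interval, and then $k\geq2$. Let $a=\min J$, $c=\max J$ and $K=J\setminus\{a,c\}$, and choose $b\notin J$ with $a<b<c$. Let $I'$ be $I$ without its largest element. Append the column $(0,\ldots,0,1)^T$ on the right of the submatrix with rows $I$. The three-term Pl\"ucker relation for the columns $a,b,c$ and the new column reads
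\[
\Delta_{I,J}\,\Delta_{I',K\cup\{b\}}
=\Delta_{I,K\cup\{a,b\}}\,\Delta_{I',K\cup\{c\}}+\Delta_{I,K\cup\{b,c\}}\,\Delta_{I',K\cup\{a\}} .
\]
The three minors with rows $I'$ are positive by the induction on $k$. The two $k$-minors on the right are positive by the inner induction. Hence $\Delta_{I,J}>0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ando}
Ando, T.,
\emph{Totally positive matrices},
Linear Algebra Appl.\ 90 (1987), 165--219.

\bibitem{BH}
Br\"and\'en, P., Huh, J.,
\emph{Lorentzian polynomials},
Ann.\ of Math.\ 192 (2020), no.\ 3, 821--891.

\bibitem{FJ}
Fallat, S.M., Johnson, C.R.,
\emph{Totally Nonnegative Matrices},
Princeton University Press, Princeton, NJ, 2011.

\bibitem{IK}
Iarrobino, A., Kanev, V.,
\emph{Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Mathematics 1721, Springer-Verlag, Berlin, 1999.

\bibitem{MMSW}
Macias Marques, P., McDaniel, C., Seceleanu, A., Watanabe, J.,
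\emph{Higher Lorentzian polynomials, higher Hessians, and the Hodge-Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two},
arXiv:2208.05653 (2022).

\bibitem{MMS}
Macias Marques, P., McDaniel, C., Seceleanu, A.,
\emph{Higher Lorentzian polynomials, higher Hessians, and the Hodge-Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two},
Int.\ Math.\ Res.\ Not.\ IMRN 2025, no.\ 13.

\bibitem{Corr}
Macias Marques, P., McDaniel, C., Seceleanu, A.,
\emph{Corrigendum to ``Higher Lorentzian polynomials, higher Hessians, and the Hodge-Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two''},
arXiv:2602.09976 (2026).

\bibitem{McD}
McDaniel, C.,
\emph{A Hessian criterion for totally nonnegative Toeplitz matrices and a theorem of Cattani},
arXiv:2507.15043 (2025).

\bibitem{Wh}
Whitney, A.,
\emph{A reduction theorem for totally positive matrices},
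J.\ Analyse Math.\ 2 (1952), 88--92.

\end{thebibliography}

\end{document}
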